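\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[A short proof of non-uniqueness]{A short proof of non-uniqueness for critical metrics of regularized determinants on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gursky and Malchiodi proved that the determinant of the Paneitz operator and Cheeger's half-torsion each have a non-round critical metric in the conformal class of the round four-sphere. We give a short, elementary proof that treats both functionals at once. We follow rotationally symmetric solutions from a pole until they enclose half of the required volume, and apply the intermediate value theorem to the slope of the conformal factor at that moment. The two signs needed are obtained from one differential identity for the trace-free Ricci tensor.
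\end{abstract}

\maketitle

\section{Introduction}

On a closed surface, Polyakov's formula \cite{Po} expresses the conformal variation of the regularized determinant of the Laplacian by a local integral. Branson and {\O}rsted \cite{BO} found the analogue for conformally covariant operators in dimension four. The logarithm of the ratio of the determinants of two conformal metrics is a combination
\[
F=\gamma_1 I+\gamma_2 II+\gamma_3 III
\]
of three universal functionals, and only the coefficients depend on the operator. This paper concerns the critical points of $F$ on the unit sphere $\mathbb{S}^4\subset\R^5$, with its round metric $g_0$.

\subsection{The functionals}
On $(\mathbb{S}^4,g_0)$ the term $I$, which involves the Weyl tensor, vanishes. The other two are
\begin{align*}
II[w]&=\int \big[(\Delta w)^2+2|\nabla w|^2\big]\,dV-8\pi^2\log\fint e^{4(w-\overline w)}\,dV,\\
III[w]&=\int \big[12(\Delta w+|\nabla w|^2)^2-48|\nabla w|^2\big]\,dV,
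\end{align*}
where $\overline w$ is the mean of $w$. Let $R$ be the scalar curvature and let $Q=\frac1{12}(-\Delta R+R^2-3|Ric|^2)$. The first variation of $F$ is well known \cite{BO,CY}: a function $w\in C^\infty(\mathbb{S}^4)$ is critical if and only if the \emph{$U$-curvature}
\begin{equation}\label{U}
U=\gamma_2Q_g-\gamma_3\Delta_gR_g
\end{equation}
of $g=e^{2w}g_0$ is constant. When $\gamma_2+12\gamma_3\neq0$, this condition depends only on the number
\[
\lambda=-\frac{6\gamma_2}{\gamma_2+12\gamma_3}.
\]
The two functionals of interest are the determinant $F_P$ of the Paneitz operator\footnote{In the arXiv version of \cite{GM}, the expanded formula for $F_P$ on $\mathbb{S}^4$ has $-60$ as the coefficient of $|\nabla w|^2$. Branson's coefficients give $-156$, which is the value consistent with the Euler equation solved there.} and the half-torsion $F_\tau$. Their coefficients are as follows (see \cite{Br} and \cite[Section 1.4]{GM}):
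\[
\begin{array}{lll}
F_P:\quad&(\gamma_1,\gamma_2,\gamma_3)=(-1/4,\,-14,\,8/3),\quad&\lambda=14/3;\\[2pt]
F_\tau:&(\gamma_1,\gamma_2,\gamma_3)=(-13,\,-248,\,116/3),&\lambda=62/9.
\end{array}
\]

\subsection{Uniqueness and non-uniqueness}
For the conformal Laplacian, the round metric is extremal \cite{BCY}, and it is the only critical metric up to scaling and conformal maps \cite{Gu}. The uniqueness proof uses an integral identity in the manner of Obata \cite{Ob}. The method was later extended by V\'etois \cite{Ve}, Case \cite{Ca}, Li and Wei \cite{LW}, and Wu \cite{Wu}.

Gursky and Malchiodi discovered that uniqueness fails for $F_P$ and $F_\tau$ \cite[Theorem 1.3]{GM}. We prove their theorem in the following form.

\begin{theorem}\label{Main}
Suppose that $2<\lambda<10$. Then $F$ has a critical point $w\in C^\infty(\mathbb{S}^4)$ with the following properties.

\smallskip
\noindent $(i)$ The function $w$ depends only on the coordinate $x_5$, and is even in $x_5$.

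\smallskip
\noindent $(ii)$ The metric $g=e^{2w}g_0$ does not have constant sectional curvature. In particular, no conformal map $\varphi$ of $\mathbb{S}^4$ satisfies $\varphi^*g=g_0$, even after $g$ is rescaled.

\smallskip
\noindent This applies to both $F_P$ and $F_\tau$.
\end{theorem}

The proof in \cite{GM} shoots from the equator, so it has to control a family of trajectories for infinite time. It uses an invariant disc of periodic orbits, a hypergeometric solution of the linearized equation, Gronwall estimates on intervals of diverging length, and uniform estimates along a continuation to the boundary of the disc.

We shoot from a pole instead, so that smoothness there holds by construction. Fix the sectional curvature at the pole to be $1$, and prescribe $U\equiv3\gamma_2\eta$ with $\eta\in[0,1]$. The value $\eta=1$ gives the round metric. For $\eta>0$ we stop when the enclosed volume is $1/\eta$ times that of a round hemisphere, which happens in finite time. If the logarithm of the radius has zero derivative at that moment, reflection closes up the metric. We show that this derivative is negative for $\eta$ just below $1$ and positive for $\eta$ near $0$.

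\medskip
\noindent{\bf Remarks.}

\smallskip
\noindent{\bf 1.} The reduction to the cylinder is taken from \cite{GM}. The first integrals \eqref{first} and \eqref{energy} also appear there, based at the equator, as does the homoclinic orbit of Lemma \ref{l:zero}. We derive all of these below. The half-volume stopping rule and the identity \eqref{key} are what replace the long-time analysis. That identity is in the spirit of the Obata-type identities cited above, although we use it to prove existence.

\smallskip
\noindent{\bf 2.} The closest later work is that of Wu \cite{Wu}, who constructs non-round solutions for all sufficiently small $\lambda>0$, and analogous ones in higher dimensions. Wu also uses a family of solutions that are smooth at a pole, and matches it to a thin neck by the intermediate value theorem. That construction is perturbative in $\lambda$ and does not cover $F_P$ or $F_\tau$.

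\smallskip
\noindent{\bf 3.} In terms of $\beta=\gamma_2/(12\gamma_3)$, our hypothesis is $-5/8<\beta<-1/4$. Section 5.2 of \cite{GM} discusses, without a formal statement, the larger range $-1<\beta<-1/4$. We make no claim for $\beta\le-5/8$.

\subsection{Organization}
In Section \ref{s:pole} we construct the solutions issuing from a pole and describe the one with zero $U$-curvature. Section \ref{s:proof} contains the proof of Theorem \ref{Main}. We assume $2<\lambda<10$ throughout.

\section{Solutions issuing from a pole}\label{s:pole}

\subsection{The equation on the cylinder}
Consider a metric $g=e^{2u(t)}(dt^2+g_{S^3})$ on $\R\times S^3$, and put
\[
v=u',\qquad p=1-v^2.
\]
The sectional curvature of $g$ is $e^{-2u}p$ on planes tangent to $S^3$, and $-e^{-2u}v'$ on planes containing $\partial_t$. Hence $R=6e^{-2u}(p-v')$, and
\[
e^{4u}\Delta_gR=(e^{2u}R')'=-6(v''+2vp)'.
\]
The cylinder has $Q=0$, and its Paneitz operator acts on functions of $t$ as $\partial_t^4-4\partial_t^2$. The transformation law for $Q$ therefore gives
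\[
2e^{4u}Q_g=v'''-4v'=(v''+2vp)'-6pv'.
\]
Substituting into \eqref{U}, we see that $U\equiv3\gamma_2\eta$ is equivalent to
\begin{equation}\label{ODE}
(v''+2vp)'+\lambda\,(pv'+\eta e^{4u})=0.
\end{equation}
This is an autonomous fourth order equation for $u$, invariant under reversal of $t$. The round metric $u=-\log\cosh t$ solves it with $\eta=1$.

We look for solutions of the form
\begin{equation}\label{ansatz}
u=t+\log2-\frac12\int_0^s\phi,\qquad v=1-s\phi(s),\qquad s=e^{2t},
\end{equation}
where $\phi$ is analytic near $s=0$ and $\phi(0)=2$. Set
\begin{gather*}
m(t)=\eta\int_{-\infty}^te^{4u},\qquad H=m-G(v),\\
G(v)=\frac23-v+\frac{v^3}3=\frac13(1-v)^2(2+v).
\end{gather*}
Then $H'=pv'+\eta e^{4u}$. Integrating from $t=-\infty$ shows that, for functions of the form \eqref{ansatz}, equation \eqref{ODE} is equivalent to
\begin{equation}\label{first}
v''+2vp+\lambda H=0.
\end{equation}

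\begin{lemma}\label{l:local}
There is $\delta>0$ such that, for each $\eta\in[0,1]$, equation \eqref{ODE} has a solution $u_\eta$ of the form \eqref{ansatz} with $\phi$ holomorphic in $\{|s|<\delta\}$. The function $\phi$ depends continuously on $\eta$ in the supremum norm, and $u_1=-\log\cosh t$. Moreover,
\begin{equation}\label{phi1}
3\phi_s(0)=\lambda(\eta-1)-6.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=1-v=s\phi$. Since $2vp=4\xi-6G(v)$, equation \eqref{first} reads $\xi''-4\xi=\lambda m-(\lambda+6)G(v)$. In the variable $s$ this is $(s^3\phi_s)_s=s^2\mathcal R_\eta[\phi]$, where
\[
\mathcal R_\eta[\phi](s)=2\lambda\eta\int_0^1\theta\exp\Big(-2\int_0^{\theta s}\phi\Big)d\theta-\frac{\lambda+6}4\Big(\phi^2-\frac{s\phi^3}3\Big).
\]
For holomorphic $\phi$ with $\phi(0)=2$, this is equivalent to
\[
\phi(s)=2+\frac s2\int_0^1(1-\theta^2)\,\mathcal R_\eta[\phi](\theta s)\,d\theta.
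\]
Consider the holomorphic functions on $\{|s|<\delta\}$ with real Taylor coefficients and $\sup|\phi-2|\le1$. On this complete metric space $\mathcal R_\eta$ is bounded and Lipschitz, uniformly for $\eta\in[0,1]$ and $\delta\le1/3$. Because of the factor $s$, the right-hand side is a contraction of the space into itself when $\delta$ is small, uniformly in $\eta$. Its fixed point depends continuously on $\eta$. For $\eta=1$ the fixed point is $2/(1+s)$, which corresponds to the round metric. Finally, $3\phi_s(0)=\mathcal R_\eta[\phi](0)$, which is \eqref{phi1}.
\end{proof}

We continue $u_\eta$ to its maximal interval of existence, and usually omit the subscript $\eta$. By Cauchy's estimates near $s=0$, and continuous dependence for \eqref{ODE} elsewhere, $\phi=(1-v)/s$ and $\phi_s$ are jointly continuous in $(s,\eta)$, up to and including $s=0$.

\subsection{A conservation law}
The solutions $u_\eta$ satisfy
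\begin{equation}\label{energy}
2(v')^2+(\lambda-2)p^2+4\lambda vH=\lambda\eta e^{4u}.
\end{equation}
Indeed, both sides vanish at $t=-\infty$, and the derivative of their difference is $4v'(v''+2vp+\lambda H)=0$.

Let $\bar v(t)$ be the mean of $v$ over $(-\infty,t]$ with respect to the weight $e^{4u}$. Since $(e^{4u})'=4ve^{4u}$, we have
\begin{equation}\label{mean}
\bar v=\frac{e^{4u}}{4\int_{-\infty}^te^{4u}}>0,\qquad \eta e^{4u}=4m\bar v.
\end{equation}
Thus \eqref{energy} can also be written as
\begin{equation}\label{energy2}
2(v')^2=Y(v)-4\lambda m\,(v-\bar v),
\end{equation}
where
\[
Y(v)=4\lambda vG(v)-(\lambda-2)p^2=\frac13(1-v)^2\big[(\lambda+6)(1+v)^2-4\lambda\big].
\]

\subsection{The solution with zero $U$-curvature}

\begin{lemma}\label{l:zero}
For $\eta=0$ the solution exists on all of $\R$, and $\inf v>0$. Moreover $v'>0$ for large $t$, and both $v$ and $\bar v$ tend to $1$ as $t\to+\infty$.
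\end{lemma}

\begin{proof}
Here $m\equiv0$, so \eqref{first} is a Newton equation for $v$, with $2(v')^2=Y(v)$. The polynomial $Y$ has a simple zero at $v_*=2\sqrt{\lambda/(\lambda+6)}-1$ and is positive on $(v_*,1)$. Since $\lambda>2$, we have $v_*>0$. By \eqref{ansatz}, $v$ starts by decreasing from $1$. It therefore reaches $v_*$ at a finite time, and is symmetric about that time. This gives the assertions about $v$. Since $v\to1$ and $\int^{\infty}e^{4u}=\infty$, also $\bar v\to1$.
\end{proof}

\section{The proof of Theorem \ref{Main}}\label{s:proof}

\subsection{The half-volume time}

\begin{lemma}\label{l:T}
For each $\eta\in(0,1]$ there is a unique time $T=T(\eta)$ in the interval of existence with $m(T)=2/3$. On $(-\infty,T]$ we have $|v|<1$, and hence $p>0$ and $\bar v<1$.
\end{lemma}

\begin{proof}
Let $J$ be the set of times in the interval of existence at which $m\le2/3$. It is an interval, because $m'>0$. Near $-\infty$ we have $|v|<1$. Suppose that $|v|=1$ for a first time in $J$. Then $\bar v<1$ at that time, and the right-hand side of \eqref{energy2} equals
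\[
-4\lambda m(1-\bar v)\quad\text{if }v=1,\qquad
-\tfrac{16}3\lambda+4\lambda m(1+\bar v)\quad\text{if }v=-1.
\]
Both numbers are negative, which is impossible. So $|v|<1$ on $J$. By \eqref{first}, $v''$ is also bounded on $J$, so the solution cannot blow up while $m\le2/3$.

It remains to exclude $J=\R$. At a time in $J$ where $v\le0$,
\[
vH\ge|v|\big(G(v)-\tfrac23\big)=v^2\big(1-\tfrac13v^2\big)\ge\tfrac23v^2,
\]
and \eqref{energy} gives $\lambda\eta e^{4u}\ge(\lambda-2)(p^2+2v^2)\ge\lambda-2$. In other words, $u'>0$ at every time in $J$ where $\lambda\eta e^{4u}<\lambda-2$. If $J=\R$, it follows that $u$ is bounded below on $[0,\infty)$. Then $m\to\infty$, a contradiction.
\end{proof}

Since $m'>0$, the time $T(\eta)$ depends continuously on $\eta$. Hence
\[
\Phi(\eta)=v_\eta(T(\eta))
\]
is continuous on $(0,1]$. Our aim is to find a zero of $\Phi$ in $(0,1)$.

\subsection{An auxiliary system}
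Define
\[
E=-v'-p,\qquad M=\lambda H-6vE,\qquad Z=8E+(10-\lambda)p.
\]
The quantity $e^{-2u}E$ is the difference of the two sectional curvatures of $g$, so it measures the trace-free Ricci tensor. From \eqref{ansatz} and \eqref{phi1},
\begin{equation}\label{Epole}
E=s^2(2\phi_s+\phi^2)=\tfrac23\lambda(\eta-1)s^2+O(s^3)\qquad\text{as }s\to0.
\end{equation}
Also $M=O(s^2)$, so $e^{-2u}EM\to0$ as $t\to-\infty$.

\begin{lemma}\label{l:key}
We have $(e^{-4u}E)'=e^{-4u}M$ and
\begin{equation}\label{key}
\big(e^{-2u}EM\big)'=e^{-2u}\big(M^2+ZE^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{first},
\[
E'=-v''+2vv'=\lambda H-2vE=M+4vE,
\]
which is the first identity. Next, we use \eqref{energy} to eliminate $e^{4u}$ from $H'$, and substitute $v'=-E-p$:
\begin{align*}
\lambda H'&=4\lambda vH+2(v')^2+\lambda pv'+(\lambda-2)p^2\\
&=4\lambda vH+2E^2+(4-\lambda)pE.
\end{align*}
Therefore
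\[
M'=\lambda H'+6(E+p)E-6v(\lambda H-2vE)=-2vM+ZE.
\]
It follows that $(EM)'=2vEM+M^2+ZE^2$, which is \eqref{key}.
\end{proof}

\subsection{Near the round metric}

\begin{proposition}\label{p:neg}
If $\eta<1$ is sufficiently close to $1$, then $\Phi(\eta)<0$.
\end{proposition}

\begin{proof}
For $\eta=1$ we have $E\equiv0$ and $T=0$. The quotient
\[
\frac Ep=\frac{s(2\phi_s+\phi^2)}{\phi\,(2-s\phi)}
\]
is jointly continuous for $s\in[0,2]$ and $\eta$ near $1$, so it tends to zero uniformly on $[0,2]$ as $\eta\to1$. Since $\lambda<10$ and $e^{2T}\to1$, we get $Z>0$ on $(-\infty,T]$ for $\eta$ close to $1$.

By \eqref{Epole}, $E<0$ near $-\infty$. Integrating \eqref{key} from $-\infty$ then gives $EM>0$ on $(-\infty,T]$. So $E$ never vanishes there, and both $E$ and $M$ are negative. At time $T$ we have $H=\frac23-G(v)=v(1-\frac13v^2)$, so
\[
0>M=v\,\big[\lambda\big(1-\tfrac13v^2\big)-6E\big].
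\]
The bracket is positive, and hence $v(T)<0$.
\end{proof}

\subsection{Near the metric of zero $U$-curvature}

\begin{proposition}\label{p:pos}
If $\eta>0$ is sufficiently small, then $\Phi(\eta)>0$.
\end{proposition}

\begin{proof}
The function
\[
B(a,b)=\frac{\lambda+6}3-\frac{4\lambda}{3(1+a)^2}-\frac{8\lambda}3\cdot\frac{1-b}b
\]
has $B(1,1)=2$. Fix $\kappa\in(0,1)$ such that $B>0$ on $[\kappa,1]^2$. By Lemma \ref{l:zero}, there is a time $t_1$ such that, for $\eta=0$,
\begin{equation}\label{open}
\inf_{(-\infty,t_1]}v>0,\qquad v'(t_1)>0,\qquad v(t_1)>\kappa,\qquad \bar v(t_1)>\kappa.
\end{equation}
As $\eta\to0$, the differences $u_\eta-u_0$ and $v_\eta-v_0$ tend to zero uniformly on $(-\infty,t_1]$, and $v_\eta'(t_1)\to v_0'(t_1)$. So \eqref{open} also holds for small $\eta>0$. Fix such an $\eta$, and suppose that $\Phi(\eta)\le0$. Then $v$ has a first zero $t_0$, and $t_1<t_0\le T$.

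We claim that $E\le0$ on $(-\infty,t_0]$. Otherwise, let $J$ be a connected component of $\{t\le t_0: E(t)>0\}$. The function $e^{-2u}EM$ tends to zero at the left end of $J$, whether that end is finite or not. On $J$ we have $Z>0$, so \eqref{key} shows that $M>0$ on $J$. By Lemma \ref{l:key}, $e^{-4u}E$ is then increasing on $J$. Thus $J$ cannot end at a zero of $E$, and so $t_0\in J$. But $v(t_0)=0$ gives $M(t_0)=\lambda(m(t_0)-\frac23)\le0$. This contradiction proves the claim.

Consequently $(e^{-2u}p)'=2ve^{-2u}E\le0$ on $(-\infty,t_0]$. Since $p(t_0)=1$, we obtain $e^{2u}\le p\,e^{2u(t_0)}$ there. By \eqref{mean},
\[
m\bar v\le p^2\,m(t_0)\bar v(t_0)\le\tfrac23p^2\qquad\text{on }(-\infty,t_0].
\]
Inserting this into \eqref{energy2}, and using $v<1$ and $\bar v<1$, we find
\begin{equation}\label{noturn}
2(v')^2\ge Y(v)-4\lambda m(1-\bar v)\ge p^2B(v,\bar v)\qquad\text{on }(-\infty,t_0].
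\end{equation}

Now $v'(t_1)>0$ and $v(t_0)=0<v(t_1)$, so $v'$ has a first zero $t_2$ in $(t_1,t_0)$. On $[t_1,t_2]$ the function $v$ increases, so it exceeds $\kappa$. The number $\bar v(t_2)$ is a weighted mean of $\bar v(t_1)$ and of these values of $v$, so it exceeds $\kappa$ too. Hence the right-hand side of \eqref{noturn} is positive at $t_2$, while the left-hand side is zero. This is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}
By Propositions \ref{p:neg} and \ref{p:pos} and the intermediate value theorem, $\Phi(\eta)=0$ for some $\eta\in(0,1)$. For this $\eta$ we have $v(T)=0$ and $H(T)=\frac23-G(0)=0$, so $v''(T)=0$ by \eqref{first}. That is,
\[
u'(T)=u'''(T)=0.
\]
By uniqueness for \eqref{ODE} and its invariance under reflection, $u$ exists on all of $\R$ and $u(T+t)=u(T-t)$.

Identify the sphere minus its poles with $\R\times S^3$ by $x_5=\tanh(t-T)$. Then $g_0=\cosh^{-2}(t-T)\,(dt^2+g_{S^3})$, so $g=e^{2w}g_0$ with
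\[
w=u+\log\cosh(t-T).
\]
This is a smooth even function of $x_5\in(-1,1)$. Near $x_5=-1$, formula \eqref{ansatz} gives
\[
w=T+\log(1+\sigma)-\frac12\int_0^{e^{2T}\sigma}\phi,\qquad \sigma=\frac{1+x_5}{1-x_5}.
\]
Thus $w$ is analytic in $x_5$ at $-1$, and by evenness also at $+1$. Hence $w\in C^\infty(\mathbb{S}^4)$, and $(i)$ holds. By \eqref{ODE}, $U\equiv3\gamma_2\eta$ away from the poles, and by continuity everywhere. So $w$ is a critical point of $F$.

Finally, $\eta\neq1$, so \eqref{Epole} shows that $E\not\equiv0$. The sectional curvature of $g$ is therefore not constant, which proves $(ii)$. \qed

\end{document}
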